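\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Capacity Region of Many-Server Systems with Strategic Servers\\ and a Routing Policy that Attains It}
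\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When servers are people who choose how fast to work, the capacity of a queueing system depends on the incentives its routing policy creates. Earlier work has computed equilibria under particular policies. It has left open which policy is best and what happens under skill-based routing. We solve the design problem, to first order in the system size, for systems with several customer classes, several server pools, and servers whose abilities and preferences are private. We identify a convex capacity region which contains the throughput of every equilibrium of every routing policy. We then construct a policy that attains this region without knowing the servers' preferences or their distribution. Under this policy the finite game has a pure equilibrium. With suitable staffing, \emph{every} equilibrium is asymptotically as cheap as the best equilibrium of the best design that knows the distribution.

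The policy lets servers rest while customers wait. This matters: in the standard single-class model, every non-idling policy whose allocation is continuous in the service rates has an equilibrium with almost no effort whenever minimal effort overloads the system. In a base case from the literature, the optimal design needs over 41\% fewer servers than longest-idle-server-first.
\end{abstract}

\footnotesize
\tableofcontents
\normalsize

\section{Introduction}

Call centers and similar service systems are staffed by people who have some discretion over their pace and who value time between customers. When pay is fixed, the operator can influence their effort only through the way work is shared. A policy that sends more customers to fast servers penalizes speed. A policy that shields fast servers rewards speed but leaves part of it unused. The number of customers a workforce can handle is therefore the outcome of a game, whose rules are set by the routing policy.

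The many-server version of this game was introduced in \cite{GDWW} for identical servers. That paper finds the optimal staffing under policies such as longest-idle-server-first, and shows for two servers that routing by service rate can do better. More recently, \cite{BRP} allow servers to have private abilities and preferences, and characterize mean-field equilibria under a family of randomized policies. They list as open problems the identification of optimal routing policies and the extension to several queues and pools. They also note that it is not known whether their limiting equilibria describe the game with finitely many servers.

For servers with fixed rates, the corresponding design theory rests on two results. There is a capacity region that no policy can exceed, and there is a policy that attains the region while using little information about the system \cite{HL,TE}. Our purpose is to prove these two results for strategic servers. There are three new difficulties. First, the idleness a server receives depends on the rates of all the others, through a stationary distribution that is rarely available. Second, a policy can have many equilibria, and the operator cannot choose among them. Third, an operator seldom knows how her staff trade effort against rest, even in distribution.

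We proceed by prescribing each server's allocation of time and building a queueing policy that delivers it exactly. The operator then offers \emph{schedules}, which specify a server's workload as a function of her own rates. She selects the schedules for later servers from the rates chosen by earlier ones. The resulting game can be solved one group of servers at a time, and all of its equilibria can be analyzed together.

\subsection{Our Contributions}

The main result is Theorem~\ref{thm:main}. We describe it, with the results that support it, under two headings.

\subsubsection*{Technical Contributions}
\begin{enumerate}
\item \emph{The Capacity Region.} For any skill structure, we define a convex region through a problem with one server and no queue. It contains the equilibrium throughput of every policy at every system size (Proposition~\ref{prop:converse}). It is generated by continuous schedules under which almost every server has a unique best response (Theorem~\ref{thm:regular}). Types may be infinite-dimensional and no single-crossing condition is needed.

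\item \emph{Exact Allocation of Time to Individual Servers.} In a finite system, any allocation of time that leaves a relative margin of order $n^{-1/2}$ can be delivered exactly, where $n$ is the scale of demand (Theorem~\ref{thm:exact}).

\item \emph{One Policy for All Preferences.} We construct a policy that uses no information on preferences and attains the capacity region in every equilibrium (Theorem~\ref{thm:main}). These are exact equilibria of the finite game. This solves the joint staffing and routing problem to first order (Corollary~\ref{cor:optimal}).
\end{enumerate}

\subsubsection*{Practical Contributions and Managerial Insights}
\begin{enumerate}
\item \emph{Rest Should Be Protected.} In the single-class model of \cite{BRP} with bounded utility, non-idling policies can attain the capacity in a favorable equilibrium. However, under a continuity condition that the usual policies satisfy, they guarantee no more than the capacity at minimal effort (Theorem~\ref{thm:nonidling}).

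\item \emph{Routing Has a First-Order Effect on Staffing.} In the base case of \cite{BRP}, the capacity is exactly $1.365$ customers per server per unit time. Longest-idle-server-first obtains less than $0.8$ in every mean-field equilibrium considered there (Proposition~\ref{prop:base}).

\item \emph{More Demand Can Require Fewer Servers.} When servers have preferences over customer classes, unpleasant work is a source of incentives, and the capacity region need not be monotone (Example~\ref{ex:nonmonotone}).
\end{enumerate}

\subsection{Notation}

For vectors, $|x|$ is the $\ell^1$ norm, $x\cdot y$ is the inner product and $x\circ y$ is the coordinatewise product. Inequalities and integer parts are taken coordinatewise. For a function $\varphi$, we put $\|\varphi\|=\sup_\mu|\varphi(\mu)|$. We write $\II(\cdot)$ for an indicator and `w.p.~1' for `with probability one'. A tilde marks a random service rate, and $\vec\mu$ is the profile of the rates of all servers.

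\section{Literature on Strategic Servers and Related Design Problems}

The closest papers are \cite{GDWW} and \cite{BRP}, whose model we extend. Within the same line of work, \cite{ARS} study existence of equilibria, and \cite{Gop} compares pooled and dedicated queues under a parametric family of rate-based policies. Systems with finite buffers, including their overloaded equilibria, are analyzed in \cite{ZGW}. Joint staffing, routing and payment is optimized in \cite{ZW}, where intentional idling can be part of the solution. There the servers are identical and are motivated by money. A mean-field game of rate control with dedicated queues appears in \cite{BBC}. To our knowledge, no earlier paper optimizes over all routing policies when the allocation of work is the only incentive, or treats strategic servers under skill-based routing. The literature on skill-based routing takes service rates as given; see \cite{AK} for a recent account.

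Several of our tools come from other fields. The reduction of a mechanism to a menu is the taxation principle \cite{Ham}, and Proposition~\ref{prop:formula} uses the envelope argument of screening theory \cite{MR,BM}. In a model with money, \cite{MP} make a menu robust by discounting the options that the designer prefers. The proof of Theorem~\ref{thm:regular} adapts this idea to ordinal preferences without money. Choosing one agent's offer from the behavior of other agents is a standard route to prior-free mechanisms \cite{Seg,BBHM}. Our update rule follows the primal--dual scheme of \cite{ISSS} for bandits with knapsacks, with the multiplicative update of \cite{CMS} and the gradient step of \cite{Zin}. Unlike the agents in such models, our servers move simultaneously, report nothing and are not told which offer they face. We must therefore prove that they can predict it. The rounding step in Theorem~\ref{thm:exact} uses a vertex argument as in \cite{LST}.

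\section{A Skill-Based Queueing Model with Strategic and Heterogeneous Servers}\label{sec:model}

There are $J$ customer classes and $P$ server pools. In the $n$th system, class $j$ arrives according to a Poisson process with rate $n\lambda_j>0$. Its customers abandon the queue after exponential patience times with rate $\gamma_j>0$. Pool $i$ has $N_i$ servers, who can serve the classes in a nonempty set $S_i$. Each server $k$ chooses a vector of rates
\[
\mu_k\in M:=[\mu_{\min},\mu_{\max}]^J,\qquad 0<\mu_{\min}\le\mu_{\max}<\infty,
\]
and then serves class $j$ customers in exponential times with rate $\mu_{kj}$. All these times are independent, and the system starts empty.

\subsection{Routing Policies and the Operating Cost}

A \emph{routing policy} $\pi$ is any non-anticipating rule for assigning waiting customers to idle servers with the right skill. It may use the profile $\vec\mu$, the indices of the servers, the history of the system and randomization. It is \emph{non-idling} if no customer waits while a server with the right skill is idle. We require only that the limits
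\[
b^\pi_{kj}(\vec\mu)=\lim_{T\to\infty}\frac1T\,\EE\int_0^T\II(\text{server $k$ is serving class $j$ at time $s$})\,ds
\]
exist and are Borel functions of $\vec\mu$. For a server in pool $i$, the \emph{time allocation} $b_k^\pi$ lies in
\[
\Delta_i:=\{b\in\RR_+^J:\ |b|\le1,\ b_j=0\text{ for }j\notin S_i\},
\]
and her long run idleness is $1-|b_k^\pi|$.

When the rates are random, the expected throughput is the vector $Y=\EE\sum_k b_k^\pi\circ\tilde\mu_k$. Each queue is dominated by an infinite-server queue, so flow is conserved. Thus class $j$ abandons at the rate $n\lambda_j-Y_j\ge0$, and its mean queue length is $(n\lambda_j-Y_j)/\gamma_j$. With positive unit costs $c_{S,i}$ for staffing, $c_{W,j}$ for waiting and $c_{A,j}$ for abandonment, the operating cost is therefore
\begin{equation}\label{eq:cost}
C^n=c_S\cdot N+\kappa\cdot(n\lambda-Y),\qquad \kappa_j:=c_{A,j}+c_{W,j}/\gamma_j .
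\end{equation}

\subsection{The Game Between Servers}

The \emph{type} of a server in pool $i$ is a pair $\theta=(M_\theta,U_\theta)$. The nonempty compact set $M_\theta\subset M$ contains the rates she is able to choose. The continuous function $U_\theta:\Delta_i\times M\to\RR$ is her utility. With the Hausdorff metric and the uniform norm, the types form a Polish space. Types are independent and private, with law $F_i$ in pool $i$.

\begin{assumption}\label{asm:pref}
In each pool $i$, the following hold for $F_i$-almost every $\theta$ and all $\mu\in M_\theta$.
\begin{enumerate}[(i)]
\item For each $b\in\Delta_i\setminus\{0\}$, the map $s\mapsto U_\theta(sb,\mu)$ is strictly decreasing on $[0,1]$.
\item $U_\theta(\cdot,\mu)$ is quasi-convex on $\{b\in\Delta_i:|b|=1\}$.
\item Either (a) $U_\theta(b,\mu)$ depends on $b$ only through $|b|$, or (b) $U_\theta(0,\cdot)$ is constant on $M_\theta$. The same alternative applies throughout the pool.
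\end{enumerate}
\end{assumption}

Part (i) says that servers prefer less work. For strictly increasing $u$, the assumption covers
\[
U_\theta(b,\mu)=u(1-|b|)-a\,c(\mu)\qquad\text{and}\qquad U_\theta(b,\mu)=u(1-|b|)-\sum_j b_jc_j(\mu),\quad c_j\ge0,
\]
where $u$, $a$, $c$ and $c_j$ may all be private. The first form, with $J=P=1$ and $M_\theta$ an interval, is the model of \cite{BRP}. If $u(0)=-\infty$, as they allow, we use $e^{U_\theta}$, which represents the same preferences. In the second form, effort is costly only while the server is busy, and she may dislike some classes more than others.

\begin{definition}
A \emph{schedule} for pool $i$ is a Borel map $\varphi:M\to\Delta_i$. The best responses of type $\theta$ to $\varphi$ form the set
\[
B_\theta(\varphi):=\argmax_{\mu\in M_\theta}U_\theta(\varphi(\mu),\mu).
\]
A \emph{response} to $\varphi$ is a random pair $(\theta,\tilde\mu)$ with $\theta\sim F_i$ and $\tilde\mu\in B_\theta(\varphi)$ w.p.~1.
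\end{definition}

The operator announces $N$ and $\pi$, and the servers choose their rates simultaneously. As in \cite{BRP}, a server evaluates her utility at her expected time allocation given her own rates,
\begin{equation}\label{eq:interim}
\bar b_k(\mu):=\EE\big[b_k^\pi(\mu,\tilde\mu_{-k})\big].
\end{equation}
An \emph{equilibrium} is a family of independent pairs $(\theta_k,\tilde\mu_k)$, each of which is a response to its own $\bar b_k$. It is \emph{pure} if each $\tilde\mu_k$ is a function of $\theta_k$. Servers of the same type need not behave alike.

\section{The Capacity Region}\label{sec:region}

\begin{definition}
The \emph{yield} of a schedule $\varphi$ and a response $(\theta,\tilde\mu)$ is $\EE[\varphi(\tilde\mu)\circ\tilde\mu]$. Let $\cC_i$ be the closed convex hull of all yields in pool $i$. The \emph{capacity region} of a staffing vector $z\in\RR_+^P$ is $\cC(z):=\sum_i z_i\,\cC_i$.
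\end{definition}

Each $\cC_i$ is compact, and it contains $0$ because the schedule $\varphi=0$ is allowed. If every $M_\theta$ is a single point, then $\cC(z)$ is the usual capacity region of a parallel server system. Define
\begin{equation}\label{eq:fluid}
\bar C(z):=c_S\cdot z+\min\{\kappa\cdot(\lambda-y):\ y\in\cC(z),\ y\le\lambda\}.
\end{equation}
This function is positive, lower semicontinuous and at least $c_S\cdot z$. It therefore attains a minimum $\bar C^*>0$ at some $z^*$.

\begin{proposition}\label{prop:converse}
For every $n$, every staffing vector $N$, every routing policy and every equilibrium, we have $Y\in\cC(N)$ and $C^n\ge n\bar C(N/n)\ge n\bar C^*$.
\end{proposition}

The definition of $\cC_i$ allows discontinuous schedules and lets the operator break all ties. Optimal schedules do tend to leave servers indifferent, so it is not clear that their yields survive small errors or unfavorable tie-breaking. Call a schedule $\varphi$ \emph{regular} if it is continuous and $B_\theta(\varphi)$ is a single point for $F_i$-almost every $\theta$. A regular schedule has a unique yield, which we denote by $x(\varphi)$.

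\begin{theorem}\label{thm:regular}
Under Assumption~\ref{asm:pref}, $\cC_i$ is the closed convex hull of $\{x(\varphi):\varphi\text{ regular}\}$.
\end{theorem}

In contrast with the classical region, $\cC(z)$ may contain a demand vector and exclude a smaller one.

\begin{example}\label{ex:nonmonotone}
One pool serves two classes, and $U_\theta(b,\mu)=-10b_1-\mu_2b_2$. Half of the servers have $M_\theta=\{(1,1)\}$ and the others have $M_\theta=\{(1,1),(1,10)\}$. The schedule with $\varphi(1,1)=(1,0)$ and $\varphi(1,10)=(0,1)$ has the yield $(1/2,5)$. Now take any schedule and put $b=\varphi(1,1)$. A server of the second kind can secure the utility $-10b_1-1$, so her class 2 throughput is at most $10b_1+1$. The class 1 yield is at least $b_1/2$. Hence $x_2\le1+10x_1$ on $\cC_1$. The demand $(1/2,5)$ lies in $\cC(1)$, whereas the smaller demand $(1/10,5)$ requires $z\ge4$. Class 1 work is what makes slow service unattractive.
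\end{example}

\section{A Routing Policy that Attains the Capacity Region}\label{sec:policy}

We construct the policy in two stages. We first show how to deliver prescribed time allocations, and then how to choose them.

\subsection{Exact Allocation of Time to Individual Servers}

\begin{theorem}\label{thm:exact}
Fix a profile $\vec\mu$ and $\eps\in(0,1)$ with $\eps^2n\lambda_j\ge\gamma_j$ for all $j$. Let $b_k$ be time allocations, each compatible with the skills of server $k$, such that
\begin{equation}\label{eq:feasible}
|b_k|\le1-\eps\ \text{ for all }k,\qquad \sum_k\mu_{kj}b_{kj}+J\mu_{\max}\le(1-\eps)n\lambda_j\ \text{ for all }j.
\end{equation}
Then some routing policy, first-come-first-served within each class, has $b_k^\pi(\vec\mu)=b_k$ for all $k$.
\end{theorem}

The policy attaches each server to one class at random. After each job or break, a coin decides whether she asks for the next customer or takes a break. Her long run idleness equals $1-|b_k|$ whichever class is drawn.

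\subsection{The Cohort Policy}

Fix $z\in\RR_+^P$, staff $N=\lfloor nz\rfloor$, and delete the pools with $z_i=0$. For each pool, let $\varphi_{i0}=0$ and fix a sequence $\varphi_{i1},\varphi_{i2},\dots$ of continuous schedules that is dense among all continuous schedules. Multilinear interpolations of rational values on dyadic grids will do. Put
\[
K=\lfloor\sqrt{\log n}\rfloor,\qquad \eps=K^{-1/4},\qquad \lambda'=(1-\sqrt\eps)\lambda,\qquad m_i=\lfloor N_i/K\rfloor,\qquad z_i^n=Km_i/n .
\]
Divide pool $i$, by index, into $K$ \emph{cohorts} of $m_i$ servers. The few remaining servers get no work. Represent each cohort by the interval $[0,1)$, cut into $m_i$ equal \emph{cells}, one for each server.

The policy maintains the shares $w_{i\ell}(t)$ of cohort $t$ that are placed on each schedule $\ell\in\{0,\dots,K\}$. It also maintains prices $\nu_j(t)$, which rise when too much class $j$ work has been promised. The index $t$ counts cohorts and is not a time: the whole calculation is made once, from the profile $\vec\mu$.

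\begin{definition}\label{def:policy}
Start from $w_{i\ell}(1)=1/(K+1)$ and $\nu(1)=0$. For $t=1,\dots,K$, proceed as follows.
\begin{enumerate}
\item Let $W_{i\ell}(t)=\sum_{\ell'\le\ell}w_{i\ell'}(t)$ and $E_{i\ell}(t)=[W_{i,\ell-1}(t),W_{i\ell}(t))$. For server $k$ in cohort $t$ of pool $i$, let $s_{k\ell}$ be the fraction of her cell that lies in $E_{i\ell}(t)$, and set
\begin{equation}\label{eq:plan}
b_k=(1-\eps)\sum_{\ell=0}^K s_{k\ell}\,\varphi_{i\ell}(\mu_k).
\end{equation}
\item Compute the observed yield of each schedule, summing over cohort $t$ of pool $i$, and the scaled throughput of the cohort:
\[
x_{i\ell}(t)=\frac{1-\eps}{m_iw_{i\ell}(t)}\sum_k s_{k\ell}\,\varphi_{i\ell}(\mu_k)\circ\mu_k,\qquad y(t)=\sum_iz_i^n\sum_\ell w_{i\ell}(t)x_{i\ell}(t).
\]
\item With $p(t)=\eps\kappa-\nu(t)$, and with $\Pi$ the projection onto $[0,1]^J$, set
\begin{equation}\label{eq:update}
\begin{aligned}
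w_{i\ell}(t+1)&=\frac{w_{i\ell}(t)\big(1+\eps^2p(t)\cdot x_{i\ell}(t)\big)}{1+\eps^2\sum_{\ell'}w_{i\ell'}(t)\,p(t)\cdot x_{i\ell'}(t)},\\
\nu(t+1)&=\Pi\big(\nu(t)+\eps^2(y(t)-\lambda')\big).
\end{aligned}
\end{equation}
\end{enumerate}
The \emph{cohort policy} delivers the allocations \eqref{eq:plan} by means of Theorem~\ref{thm:exact}.
\end{definition}

The laws $F_i$ appear nowhere in this definition. In the next two lemmas, $C$ and $n_0$ depend only on $\lambda,\gamma,\kappa,z$ and $\mu_{\max}$. The total planned throughput is $n\bar y$, where $\bar y=K^{-1}\sum_ty(t)$. For probability vectors $\alpha_i$ on $\{0,\dots,K\}$, put $y^\alpha(t)=\sum_iz_i^n\sum_\ell\alpha_{i\ell}x_{i\ell}(t)$.

\begin{lemma}\label{lem:regret}
For $n\ge n_0$ and every profile $\vec\mu$, all shares are at least $\underline w:=3^{-K}/(K+1)$, and the allocations \eqref{eq:plan} satisfy the hypotheses of Theorem~\ref{thm:exact}. Moreover, for every $\alpha$ and every $\nu\in[0,1]^J$,
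\begin{equation}\label{eq:regret}
\eps\kappa\cdot\bar y+\nu\cdot(\lambda'-\bar y)\ \ge\ \frac1K\sum_{t=1}^K\Big[\eps\kappa\cdot y^\alpha(t)+\nu(t)\cdot\big(\lambda'-y^\alpha(t)\big)\Big]-C\eps^2\log K .
\end{equation}
\end{lemma}

The policy is thus well defined however the servers behave, and the allocation of a server depends only on her own rates and those of earlier cohorts. She does not observe those rates. The next lemma shows that she can nevertheless predict her schedule, unless her cell is close to a boundary.

\begin{lemma}\label{lem:predict}
If $n\ge n_0$ and the rates of different servers are independent, with arbitrary laws, then $\operatorname{Var}W_{i\ell}(t)\le n^{-3/4}$ for all $i,\ell$ and $t\le K$.
\end{lemma}

\subsection{Optimality in Every Equilibrium}

\begin{theorem}\label{thm:main}
Fix $z\in\RR_+^P$, staff $N=\lfloor nz\rfloor$ and use the cohort policy. For all laws $F_1,\dots,F_P$ satisfying Assumption~\ref{asm:pref}, the following hold.
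\begin{enumerate}
\item For every $n\ge n_0$, the game has a pure equilibrium.
\item As $n\to\infty$, $C^n/n\to\bar C(z)$ uniformly over all equilibria.
\item If $\lambda\in\cC(z)$, then in every class the fraction of customers who abandon and the mean waiting time tend to $0$, uniformly over all equilibria. If $\lambda\notin\cC(z)$, no sequence of policies and equilibria achieves this with the same staffing.
\end{enumerate}
\end{theorem}

Combining part 2 with Proposition~\ref{prop:converse} gives the solution of the operator's problem.

\begin{corollary}\label{cor:optimal}
Let $C^n_{\mathrm{opt}}$ be the infimum of the cost over all staffing vectors, all routing policies and all their equilibria. Let $C^n_{\mathrm{coh}}$ be the supremum of the cost over the equilibria of the cohort policy with staffing $\lfloor nz^*\rfloor$. Under Assumption~\ref{asm:pref},
\[
n\bar C^*\le C^n_{\mathrm{opt}}\le C^n_{\mathrm{coh}}=n\bar C^*+o(n).
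\]
\end{corollary}

The operator needs the laws $F_i$ to decide how many servers to hire. For routing, neither this knowledge nor the ability to select an equilibrium has any first-order value.

\section{Systems with a Single Customer Class}\label{sec:single}

We now take $J=P=1$, $M_\theta=[\tilde\mu_{\min},\tilde\mu_{\max}]$ and $U_\theta(b,\mu)=u(1-b)-a\,c(\mu)$, as in \cite{BRP}. The private type is $(a,\tilde\mu_{\min},\tilde\mu_{\max})$, with $0<a_{\min}\le a\le a_{\max}<\infty$. The functions $u$ and $c$ are finite, continuous and strictly increasing, and we normalize $u(0)=c(\mu_{\min})=0$. Then $\cC_1=[0,v^*]$, where $v^*$ is the capacity per server. It is at least the capacity at minimal effort, $v_0:=\EE[\tilde\mu_{\min}]$. If $c_S<\kappa v^*$, the optimal staffing level is $z^*=\lambda/v^*$.

\subsection{Non-Idling Policies}

The policies in \cite{GDWW,BRP} are non-idling, while the cohort policy is not. The next theorem shows what the restriction costs. Call $\pi$ \emph{continuous} if each $b_k^\pi$ is a continuous function of $\vec\mu$. Longest-idle-server-first is continuous, and so are the $h$-random policies of \cite{BRP} with continuous $h>0$, which choose an idle server with probability proportional to $h(\mu_k)$.

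\begin{theorem}\label{thm:nonidling}
Let $N=\lfloor nz\rfloor$ with $z>0$.
\begin{enumerate}
\item If $zv^*>\lambda$, there are continuous non-idling policies, depending on the law of the types, and equilibria of these policies with $Y/n\to\lambda$.
\item If $zv_0<\lambda$, every sequence of continuous non-idling policies has equilibria with $Y/n\to zv_0$. Moreover, there is $c_0>0$ such that, for large $n$ and any non-idling policy, no server gains more than $u(e^{-c_0n})$ by deviating when all servers use their minimum rates.
\end{enumerate}
\end{theorem}

Both parts apply when $\lambda/v^*<z<\lambda/v_0$, which is the range in which incentives save staff. If everyone slows down, the queue almost never empties, and a non-idling policy has no rest with which to reward a fast server. The cohort policy removes this equilibrium by honoring breaks during congestion.

\subsection{Computing the Capacity}

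\begin{proposition}\label{prop:formula}
Suppose that $M_\theta=[\mu_{\min},\mu_{\max}]$ for all types. For a non-increasing function $m:[a_{\min},a_{\max}]\to[\mu_{\min},\mu_{\max}]$, put $\omega_m(a)=a\,c(m(a))+\int_a^{a_{\max}}c(m(s))\,ds$. Then
\[
v^*=\sup\Big\{\EE\big[m(a)\big(1-u^{-1}(\omega_m(a))\big)\big]:\ m\text{ non-increasing},\ \omega_m\le u(1)\Big\}.
\]
\end{proposition}

For identical servers with $u(I)=I$ and $a=1$, which is the utility of \cite{GDWW}, this becomes $v^*=\max_\mu\mu(1-c(\mu))$.

The base case of \cite{BRP} has rates in $[0.5,1.5]$, $u(I)=\sqrt I$, $c(\mu)=\mu^2-1/4$ after normalization, and $a$ uniform on $1001$ equally spaced points from $0.05$ to $0.15$. In their mean-field limit with safety staffing proportional to the load, the $h$-random policy with $h(\mu)=\mu^{1-q}$ gives the idleness
\begin{equation}\label{eq:hrandom}
I(\mu)=(1+L\mu^{-q})^{-1},\qquad 0<q\le1,
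\end{equation}
where $L>0$ depends on the staffing level and the equilibrium. Longest-idle-server-first corresponds to $q=1$.

\begin{proposition}\label{prop:base}
In this base case, $v^*=1.365$. For all $L>0$ and $0<q\le1$, every yield of the schedule $\varphi=1-I$ given by \eqref{eq:hrandom} is less than $0.8$.
\end{proposition}

An optimal schedule gives $9\%$ idleness to servers who work at rate $1.5$, and none to the others. To serve the same demand, it needs over $41\%$ fewer servers than any of these policies.

\section{Concluding Remarks}

We have determined the capacity region of a skill-based system with strategic servers, and shown that a routing policy with no information on preferences attains it in every equilibrium. This settles, to first order, the optimal routing problem raised in \cite{GDWW,BRP}, including its extension to several classes and pools.

Theorem~\ref{thm:main} gives no rate of convergence, and the parameters of the cohort policy are chosen for the proof and not for systems of practical size. Finding the best rate for restricted families of preferences is a natural next step. The policy also uses server indices, so it does not satisfy the requirement of \cite{BRP} that servers with equal rates be treated equally. We do not know whether an anonymous policy can offer the same guarantee. Finally, as in \cite{BRP}, rates are chosen once and can be observed by the operator. Servers who vary their effort with the state of the system require a separate analysis.

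\appendix
\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}
\section{Proofs for Theorems}

The proofs follow the order of the main text.

\subsection{Additional Notation and Standard Results}

The constant $C$ may change from line to line. We use three standard results.
\begin{enumerate}
\item By the maximum theorem and its measurable version \cite[Theorems 17.31 and 18.19]{AB}, the set of triples $(\theta,\psi,\mu)$ with $\psi$ continuous and $\mu\in B_\theta(\psi)$ is closed. For continuous $\psi$, the sets $B_\theta(\psi)$ are nonempty and compact, and admit a Borel selection.
\item If a function of $N$ independent variables changes by at most $d$ when one variable changes, its variance is at most $Nd^2$. This follows from the Efron--Stein inequality \cite[Chapter 3]{BLM}.
\item A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point \cite{Gli}.
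\end{enumerate}

\subsection{Proofs for Results Presented in Section~\ref{sec:region}}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Let server $k$ belong to pool $i$. By independence, her expected throughput is $\EE[\bar b_k(\tilde\mu_k)\circ\tilde\mu_k]$. The function $\bar b_k$ is a schedule and $(\theta_k,\tilde\mu_k)$ is a response to it, so this vector lies in $\cC_i$. Summing and using convexity gives $Y\in\cC(N)$. Since also $Y\le n\lambda$, the cost bound follows from \eqref{eq:cost} and \eqref{eq:fluid}.
\end{proof}

For the rest of this subsection we fix a pool and drop its index.

\begin{lemma}\label{lem:stable}
Let $\varphi$ be regular and $\eta>0$. There is $\delta>0$ such that every response $(\theta,\tilde\mu)$ to a continuous schedule $\psi$ with $\|\psi-\varphi\|\le\delta$ satisfies $|\EE[\varphi(\tilde\mu)\circ\tilde\mu]-x(\varphi)|\le\eta$.
\end{lemma}
\begin{proof}
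Let $\hat\mu(\theta)$ be the almost surely unique best response to $\varphi$, and let $\psi_m\to\varphi$ uniformly, with $\psi_m$ continuous. By the closedness of best responses,
\[
\max_{\mu\in B_\theta(\psi_m)}\big|\varphi(\mu)\circ\mu-\varphi(\hat\mu(\theta))\circ\hat\mu(\theta)\big|\to0
\]
for almost every $\theta$. The expectation tends to $0$ by bounded convergence, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:generic}
Regular schedules are dense among continuous schedules.
\end{lemma}
\begin{proof}
Fix disjoint closed sets $A_1,A_2\subset M$. Let $T(\psi)$ be the set of types for which $B_\theta(\psi)$ meets both. The set $\{(\theta,\psi):\theta\in T(\psi)\}$ is closed, so $\psi\mapsto F(T(\psi))$ is upper semicontinuous by Fatou's lemma. Hence $\{\psi:F(T(\psi))<1/m\}$ is open for every $m$.

This set is also dense. Continuous schedules that vanish nowhere are dense, so let $\psi$ be one of them. Take a continuous $\chi:M\to[0,1]$ equal to $1$ on $A_1$ and $0$ on $A_2$, and put $\psi_s=(1-s\chi)\psi$ for $0<s<1$. Consider a type satisfying Assumption~\ref{asm:pref}(i) whose set $M_\theta$ meets $A_1$ and $A_2$. Her best utility on $A_1$ is strictly increasing in $s$, and her best utility on $A_2$ is constant. She therefore lies in $T(\psi_s)$ for at most one $s$. It follows that $F(T(\psi_s))=0$ for all but countably many $s$.

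Now intersect these open dense sets over all $m$, and over countably many pairs $(A_1,A_2)$ that separate the points of $M$. Every schedule in the intersection is regular, and the intersection is dense by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We compare support functions. Fix $p\in\RR^J$, scaled so that $g(b,\mu):=p\cdot(b\circ\mu)$ satisfies $|g(b,\mu)|\le|b|$. For continuous $\psi$, let
\[
\underline v(\psi):=\EE\Big[\min_{\mu\in B_\theta(\psi)}g(\psi(\mu),\mu)\Big].
\]
The integrand is lower semicontinuous in $(\theta,\psi)$, so $\underline v$ is lower semicontinuous. For regular $\psi$ it equals $p\cdot x(\psi)$. By Lemma~\ref{lem:generic}, it suffices to prove the following. Given a schedule $\varphi$, a response $(\theta,\tilde\mu)$ and $\zeta\in(0,1)$, there are continuous schedules $\psi_m$ with
\begin{equation}\label{eq:goal}
\liminf_m\underline v(\psi_m)\ge\EE\, g(\varphi(\tilde\mu),\tilde\mu)-5\zeta .
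\end{equation}

Suppose first that alternative (a) of Assumption~\ref{asm:pref} holds. If $p_j\le0$ for all $j\in S$, take $\psi_m=0$. Otherwise, move all the time that $\varphi$ gives to classes with $p_j\le0$ to a class in $S$ with $p_j>0$. This preserves best responses and does not decrease $g$. We can then delete the former classes from $S$. We may therefore assume that either $g\ge0$ or alternative (b) holds.

\emph{Step 1: restriction to a compact set.} Write $\varphi=\beta q$, where $\beta=|\varphi|$ and $q$ is a Borel map into the face $\Delta^1=\{b\in\Delta:|b|=1\}$. By Lusin's theorem and inner regularity, there is a compact set $\Gamma$ with $\PP((\theta,\tilde\mu)\in\Gamma)\ge1-\zeta$ and the following properties. For each $(\theta,\mu)\in\Gamma$, the type satisfies Assumption~\ref{asm:pref} and $\mu\in B_\theta(\varphi)$. The functions $\beta$ and $q$ are continuous on the projection $A$ of $\Gamma$ onto $M$.

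Let $\Theta_0$ be the projection of $\Gamma$ onto the types. The set $D=\{(\theta,\mu):\theta\in\Theta_0,\ \mu\in M_\theta\}$ is compact. The optimal utility $V(\theta)$ under $\varphi$ is continuous on $\Theta_0$, because its graph is a continuous image of $\Gamma$.

There is $\eta\in(0,\zeta]$ such that
\begin{equation}\label{eq:small}
(\theta,\mu)\in\Gamma,\quad\beta(\mu)\le\eta,\quad\mu'\in M_\theta,\quad U_\theta(b',\mu')\ge V(\theta)\quad\Longrightarrow\quad g(b',\mu')\ge-\zeta .
\end{equation}
This is trivial if $g\ge0$. Under (b), compactness gives $d>0$ with $U_\theta(0,\mu')-U_\theta(b',\mu')\ge d$ whenever $(\theta,\mu')\in D$ and $|b'|\ge\zeta$. Choose $\eta$ so that $U_\theta(0,\mu)-U_\theta(b,\mu)<d$ whenever $(\theta,\mu)\in D$ and $|b|\le\eta$. Since $U_\theta(0,\mu)=U_\theta(0,\mu')$, the premises of \eqref{eq:small} force $|b'|<\zeta$.

\emph{Step 2: a bonus of rest.} For $r\in[0,1]$, consider the gain $U_\theta((1-r)b,\mu)-U_\theta(b,\mu)$. Let $\overline G(r)$ be its maximum over $(\theta,\mu)\in D$ and $b\in\Delta$. Let $\underline G(r)$ be its minimum over $(\theta,\mu)\in D$ and $|b|\ge\eta$. Both functions are non-decreasing, $\overline G(r)\to0$ as $r\to0$, and $\underline G(r)>0$ for $r>0$.

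With $L=\lceil2/\zeta\rceil$, choose successively $\zeta=r_L>\dots>r_0>0$ so that $\overline G(r_{l-1})<\underline G(r_l)$. Let $r(\cdot)$ be piecewise linear with $r(-1+l\zeta)=r_l$. An interval of length $2\zeta$ contains two consecutive grid points. Hence, for $v,v'\in[-1,1]$,
\begin{equation}\label{eq:ladder}
v'\le v-2\zeta\quad\Longrightarrow\quad\overline G(r(v'))<\underline G(r(v)).
\end{equation}
Put $\delta=\underline G(r_0)>0$.

\emph{Step 3: an unattractive default.} For $\mu\in M$, let
\[
Q(\mu)=\{b\in\Delta^1:\ U_\theta(b,\mu)<V(\theta)+\delta\text{ for all $\theta$ with }(\theta,\mu)\in D\}.
\]
This set contains $q(\mu)$ by Assumption~\ref{asm:pref}(i), and it is convex by (ii). The graph of $Q$ is open in $M\times\Delta^1$, because its complement is the projection of a compact set.

Extend $q|_A$ to a continuous map $M\to\Delta^1$, by Tietze's theorem followed by projection. The extension takes values in $Q(\cdot)$ on an open set containing $A$. For each $\mu\notin A$, the constant $q(\mu)$ lies in $Q(\cdot)$ on an open neighborhood of $\mu$ disjoint from $A$. Take a finite subcover and combine these maps by a partition of unity. We obtain a continuous $q':M\to\Delta^1$ with $q'=q$ on $A$ and $q'(\mu)\in Q(\mu)$ everywhere.

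\emph{Step 4: the modified schedule.} Write $v(\mu)=g(\varphi(\mu),\mu)$ and define
\[
\beta'(\mu)=\begin{cases}\big(1-r(v(\mu))\big)\beta(\mu),&\mu\in A,\\ 1,&\mu\notin A,\end{cases}\qquad\varphi'=\beta'q' .
\]
We claim that
\begin{equation}\label{eq:robust}
g(\varphi'(\mu'),\mu')\ge v(\mu)-3\zeta\qquad\text{for all }(\theta,\mu)\in\Gamma,\ \mu'\in B_\theta(\varphi').
\end{equation}
By keeping the rates $\mu$, type $\theta$ obtains at least $V(\theta)$ under $\varphi'$. If $\beta(\mu)\le\eta$, the claim therefore follows from \eqref{eq:small} and $v(\mu)\le\zeta$.

If $\beta(\mu)>\eta$, keeping $\mu$ gives her at least $V(\theta)+\underline G(r(v(\mu)))\ge V(\theta)+\delta$. By Step 3, $\mu'\in A$. Her utility at $\mu'$ is then at most $V(\theta)+\overline G(r(v(\mu')))$, so \eqref{eq:ladder} forces $v(\mu')>v(\mu)-2\zeta$. The bonus changes $g$ by at most $\zeta$, which proves \eqref{eq:robust}.

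\emph{Step 5: continuous approximation.} The function $\beta'$ is lower semicontinuous, so there are continuous $\beta_m:M\to[0,1]$ that increase to it. Put $\psi_m=\beta_mq'$. Fix $(\theta,\mu)\in\Gamma$ and any $\mu_m\in B_\theta(\psi_m)$. Consider a subsequence along which $\mu_m\to\mu'$ and $\beta_m(\mu_m)\to\beta_\infty$. Since the $\beta_m$ increase, $\beta_\infty\ge\beta'(\mu')$. Each option under $\psi_m$ is at least as good as the same option under $\varphi'$, so
\[
U_\theta(\beta_\infty q'(\mu'),\mu')\ge\sup_{\mu''\in M_\theta}U_\theta(\varphi'(\mu''),\mu'').
\]
Strict monotonicity now gives $\beta_\infty=\beta'(\mu')$ and $\mu'\in B_\theta(\varphi')$. By \eqref{eq:robust},
\[
\liminf_m\min_{\mu''\in B_\theta(\psi_m)}g(\psi_m(\mu''),\mu'')\ge v(\mu)-3\zeta .
\]
Since $|g|\le1$ and $\Gamma$ has probability at least $1-\zeta$, Fatou's lemma gives \eqref{eq:goal}.
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:policy}}

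\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Servers with $b_k=0$ get no work. Let $N'$ be the number of other servers and put $y_j=\sum_k\mu_{kj}b_{kj}$. Consider the polytope of nonnegative arrays $(q_{kj})$, supported on compatible pairs, with
\[
\sum_jq_{kj}=1\ \text{ for each }k,\qquad\sum_kq_{kj}|b_k|\mu_{kj}=y_j\ \text{ for each }j .
\]
It contains the array $(b_{kj}/|b_k|)$. A vertex has at most $N'+J$ positive entries, so at most $J$ servers have more than one. Draw a random vertex whose mean is the array above, and then attach server $k$ to class $j$ with probability $q_{kj}$. Overall, she is attached to $j$ with probability $b_{kj}/|b_k|$. In every outcome, the load $y_j'=\sum|b_k|\mu_{kj}$ of the servers attached to $j$ satisfies
\[
y_j'\le y_j+J\mu_{\max}\le(1-\eps)n\lambda_j .
\]
It remains to make each server busy for the fraction $|b_k|$ of the time.

Fix a class and write $\Lambda=n\lambda_j$ and $\gamma=\gamma_j$. Consider the birth--death process $Q$ with birth rate $\Lambda$ and death rate $s\II(Q>0)+\gamma Q$. Its stationary probability of being empty is
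\[
e(s)=\Big(\sum_{m\ge0}\prod_{l=1}^m\frac{\Lambda}{s+\gamma l}\Big)^{-1},
\]
which is continuous and increasing in $s\ge0$. At $s=\Lambda$, the stationary equations for $Q$ and $Q^2$ give $\gamma\EE Q=\Lambda e(\Lambda)$ and $\gamma\EE Q^2=\Lambda$. Hence $e(\Lambda)\le\sqrt{\gamma/\Lambda}\le\eps$. By the intermediate value theorem, there is $s\in[0,\Lambda]$ with $s(1-e(s))=y_j'$. Then $r_k:=|b_k|/(1-e(s))\le1$.

Each server attached to $j$ goes through a sequence of jobs and breaks, starting with a break. Breaks are exponential with rate $\mu_{kj}$, like her jobs. When a job or break ends, she requests the first waiting customer with probability $r_k$. If she makes no request, or if the queue is empty, she starts a break. The requests of different servers form independent Poisson processes with rates $r_k\mu_{kj}$, which sum to $s$. The queue length is therefore the process $Q$ above. Server $k$ starts jobs at the long run rate $r_k\mu_{kj}(1-e(s))=|b_k|\mu_{kj}$, so she is busy for the fraction $|b_k|$ of the time.
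\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
We have $|x_{i\ell}(t)|\le\mu_{\max}$, so $g_{i\ell}(t):=p(t)\cdot x_{i\ell}(t)$ is bounded by a constant. For large $n$, $\eps^2|g_{i\ell}(t)|\le1/2$. Each update then multiplies a share by at least $1/3$, which gives the lower bound $\underline w$.

Put $\bar g_i(t)=\sum_\ell w_{i\ell}(t)g_{i\ell}(t)$. By \eqref{eq:update},
\[
1\ge w_{i\ell}(K+1)=\frac1{K+1}\prod_{t=1}^K\frac{1+\eps^2g_{i\ell}(t)}{1+\eps^2\bar g_i(t)} .
\]
Take logarithms, and use $s-s^2\le\log(1+s)\le s$ for $|s|\le1/2$ together with $K\eps^4=1$. This gives
\[
\frac1K\sum_t\bar g_i(t)\ge\frac1K\sum_tg_{i\ell}(t)-C\eps^2\log K .
\]
Multiplying by $z_i^n\alpha_{i\ell}$ and summing, we obtain
\begin{equation}\label{eq:primal}
\frac1K\sum_tp(t)\cdot y(t)\ge\frac1K\sum_tp(t)\cdot y^\alpha(t)-C\eps^2\log K .
\end{equation}
Projection does not increase Euclidean distances, so
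\[
\|\nu(t+1)-\nu\|_2^2\le\|\nu(t)-\nu\|_2^2+2\eps^2(\nu-\nu(t))\cdot(\lambda'-y(t))+C\eps^4 .
\]
Summing over $t$ yields
\begin{equation}\label{eq:dual}
\nu\cdot(\lambda'-\bar y)\ge\frac1K\sum_t\nu(t)\cdot(\lambda'-y(t))-C\eps^2 .
\end{equation}
Since $p(t)=\eps\kappa-\nu(t)$, adding \eqref{eq:primal} and \eqref{eq:dual} gives \eqref{eq:regret}.

Finally, apply \eqref{eq:regret} with each $\alpha_i$ concentrated on $\ell=0$, so that $y^\alpha(t)=0$, and with $\nu$ the $j$th unit vector. As $\eps\log K\to0$, we get
\[
\bar y_j\le\lambda_j'+\eps\kappa\cdot\bar y+C\eps^2\log K\le(1-\sqrt\eps)\lambda_j+C\eps .
\]
For large $n$, this implies $n\bar y_j+J\mu_{\max}\le(1-\eps)n\lambda_j$. Also $|b_k|\le1-\eps$ by \eqref{eq:plan}, and $\eps^2n\to\infty$. All the hypotheses of Theorem~\ref{thm:exact} therefore hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:predict}]
Let $\xi(t)$ be the vector of all shares and prices, and put $X_{i\ell}(t)=w_{i\ell}(t)x_{i\ell}(t)$. The quantity $X_{i\ell}(t)$ is the integral over $E_{i\ell}(t)$ of a step function with norm at most $\mu_{\max}$, whose value on the cell of server $k$ depends only on $\ell$ and $\mu_k$.

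Consider two profiles that differ for one server, in cohort $t_0$, and use primes for the second. Then $\xi(t)=\xi'(t)$ for $t\le t_0$. Each endpoint of each $E_{i\ell}(t)$ moves by at most $|w_i(t)-w_i'(t)|$. Hence
\[
\sum_{i,\ell}|X_{i\ell}(t)-X_{i\ell}'(t)|\le2\mu_{\max}(K+1)|\xi(t)-\xi'(t)|+\frac{2\mu_{\max}}{\min_im_i}\II(t=t_0).
\]
In \eqref{eq:update}, the denominators are at least $1/2$, the prices are bounded, and $\sum_\ell|X_{i\ell}(t)|\le\mu_{\max}$. So $\xi(t+1)$ is a Lipschitz function of $(\xi(t),X(t))$ in the $\ell^1$ norm, with a constant independent of $n$. Therefore
\[
|\xi(t+1)-\xi'(t+1)|\le CK\Big(|\xi(t)-\xi'(t)|+\frac{\II(t=t_0)}{n}\Big),
\]
and $|\xi(t)-\xi'(t)|\le(CK)^K/n$ for all $t\le K$. The variance of $W_{i\ell}(t)$ is thus at most $C(CK)^{2K}/n$. Since $K\log K=o(\log n)$, this is at most $n^{-3/4}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
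\emph{Part 1.} By Lemma~\ref{lem:regret} and Theorem~\ref{thm:exact}, the allocation of server $k$ is given by \eqref{eq:plan} for every profile. The fractions $s_{k\ell}$ depend only on earlier cohorts. Hence
\begin{equation}\label{eq:bbar}
\bar b_k=(1-\eps)\sum_\ell\EE[s_{k\ell}]\,\varphi_{i\ell}
\end{equation}
is a continuous schedule, determined by the strategies of earlier cohorts. Choosing Borel best responses for cohorts $1,\dots,K$ in turn, and best responses to the schedule $0$ for the remaining servers, gives a pure equilibrium.

\emph{Part 2.} All estimates below are uniform over equilibria. We first prove the following claim. For each pool $i$, regular schedule $\varphi$ and $\eta>0$, there is an index $\ell$, independent of $n$, such that
\begin{equation}\label{eq:claim}
\PP\Big(\max_{t\le K}|x_{i\ell}(t)-x(\varphi)|>(3+\mu_{\max})\eta\Big)\to0 .
\end{equation}
Take $\delta$ from Lemma~\ref{lem:stable}, and choose $\ell$ with $\|\varphi_{i\ell}-\varphi\|\le\min(\delta/2,\eta)$. Let $n$ be large enough that $K\ge\ell$. Fix $t$ and put $\rho=n^{-1/4}$.

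Let $H$ be the event that both endpoints of $E_{i\ell}(t)$ lie within $\rho$ of their means. By Lemma~\ref{lem:predict} and Chebyshev's inequality, $\PP(H^c)\le2\rho$. Let $\cS$ be the deterministic set of servers in cohort $t$ of pool $i$ whose cells lie in
\[
\big[\EE W_{i,\ell-1}(t)+\rho,\ \EE W_{i\ell}(t)-\rho\big).
\]
The interval $E_{i\ell}(t)$ has length at least $\underline w=n^{-o(1)}$, so $\cS$ has at least $\sqrt n$ members for large $n$. On $H$, their cells lie inside $E_{i\ell}(t)$ and cover all of it except a length of at most $4\rho+2/m_i\le5\rho$.

For $k\in\cS$ we have $s_{k\ell}=1$ on $H$. By \eqref{eq:bbar}, $\|\bar b_k-\varphi\|\le\delta/2+\eps+4\rho\le\delta$ for large $n$. Lemma~\ref{lem:stable} gives $|\EE[\varphi(\tilde\mu_k)\circ\tilde\mu_k]-x(\varphi)|\le\eta$. The rates are independent, so the average of $\varphi(\tilde\mu_k)\circ\tilde\mu_k$ over $\cS$ is within $2\eta$ of $x(\varphi)$, except with probability $O(n^{-1/2})$. On $H$, this average differs from $x_{i\ell}(t)$ by at most
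\[
\mu_{\max}\big(\eta+\eps+10\rho/\underline w\big)=\mu_{\max}\eta+o(1).
\]
A union bound over $t\le K$ proves \eqref{eq:claim}.

Now let $y^*=\sum_iz_iy_i$, with $y_i\in\cC_i$, attain the minimum in \eqref{eq:fluid}, and fix $\zeta\in(0,1)$. By Theorem~\ref{thm:regular}, each point $(1-\zeta)y_i\in\cC_i$ is within $\eta$ of a finite convex combination of yields of regular schedules. Let $\alpha_i$ put the same weights on the corresponding indices from \eqref{eq:claim}. Since $z_i^n\to z_i$, with probability tending to one we have
\[
|y^\alpha(t)-(1-\zeta)y^*|\le C\eta\qquad\text{for all }t\le K,
\]
where $C$ does not depend on $\eta$. Choose $\eta$ so that $C\eta\le\frac\zeta2\min_j\lambda_j$. For large $n$ we have $\sqrt\eps\le\zeta/2$. As $y^*\le\lambda$, on the event above
\[
(1-\zeta)y^*-\tfrac\zeta2\lambda\ \le\ y^\alpha(t)\ \le\ (1-\tfrac\zeta2)\lambda\ \le\ \lambda' .
\]
The terms $\nu(t)\cdot(\lambda'-y^\alpha(t))$ in \eqref{eq:regret} are then nonnegative. Taking $\nu=0$ there and dividing by $\eps$ gives
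\[
\kappa\cdot\bar y\ge\kappa\cdot y^*-2\zeta\,\kappa\cdot\lambda-C\eps\log K .
\]
We have $\bar y\ge0$ and $Y=n\EE\bar y$, and $\zeta$ is arbitrary. Hence $\liminf\kappa\cdot Y/n\ge\kappa\cdot y^*$. Conversely, $Y/n\in\cC(N/n)\subset\cC(z)$ by Proposition~\ref{prop:converse}, and $Y/n\le\lambda$. So $\kappa\cdot Y/n\le\kappa\cdot y^*$. Part 2 now follows from \eqref{eq:cost}.

\emph{Part 3.} The fraction of class $j$ that abandons is $1-Y_j/(n\lambda_j)$. By Little's law, the mean waiting time is this fraction divided by $\gamma_j$. If $\lambda\in\cC(z)$, then $y^*=\lambda$, and part 2 with $\kappa>0$ and $Y\le n\lambda$ gives $Y/n\to\lambda$. If $\lambda\notin\cC(z)$, then under any policy $Y/n$ stays in the closed set $\cC(z)$ and cannot converge to $\lambda$.
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:single}}

Following \cite{MW}, we identify a strategy with the law of $(\theta,\tilde\mu)$. The strategies form a convex set. It is tight and closed, and hence weakly compact.

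\begin{lemma}\label{lem:fixed}
Let $\pi$ be continuous and let $\cD_k$ be nonempty closed convex sets of strategies. Suppose that, whenever the other servers use strategies from their sets, every response to $\bar b_k$ lies in $\cD_k$. Then there is an equilibrium in $\prod_k\cD_k$.
\end{lemma}
\begin{proof}
The function $b_k^\pi$ is uniformly continuous. So $\bar b_k$ is continuous, and it depends continuously on the other strategies in the uniform norm. The responses to a continuous $\psi$ are the strategies under which
\[
\min\Big\{1,\ \max_{\mu\in M_\theta}U_\theta(\psi(\mu),\mu)-U_\theta(\psi(\tilde\mu),\tilde\mu)\Big\}
\]
has mean zero. This expression is bounded and jointly continuous in $(\theta,\tilde\mu,\psi)$. The response correspondence therefore has a closed graph and nonempty convex values. It maps $\prod_k\cD_k$ into itself, so it has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonidling}]
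\emph{Part 1.} By Theorem~\ref{thm:regular}, there is a regular $\varphi$ whose yield $x$ satisfies $zx>\lambda$. Take $z_1$ slightly below $\lambda/x$, and then $\eta,\delta>0$, so that
\[
z_1(x+\eta)<\lambda-\delta,\qquad\lambda+\delta<z_1(x-\eta)+(z-z_1)\mu_{\min}.
\]
Let $R$ be the set of servers with index above $\lfloor nz_1\rfloor$. At time $0$, put each server $k\notin R$ in a set $A$ independently with probability $\varphi(\mu_k)$. Route arrivals to idle servers in $A$ first, then in $R$, and then among the rest, breaking ties by index. This policy is non-idling. For each $A$, the system is a Markov chain with a finite part and a birth--death tail, whose stationary law is continuous in the rates. The policy is therefore continuous.

For $k\notin R$, let $\cD_k$ consist of the strategies with $|\EE[\varphi(\tilde\mu)\tilde\mu]-x|\le\eta$. For $k\in R$, allow all strategies. Under such strategies, whatever the rate and the coin of one given server, Chebyshev's inequality shows that
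\begin{equation}\label{eq:good}
\sum_{l\in A}\tilde\mu_l\le(\lambda-\delta)n,\qquad\sum_{l\in A\cup R}\tilde\mu_l\ge(\lambda+\delta)n
\end{equation}
with probability $1-O(1/n)$. Fix rates and a set $A$ satisfying \eqref{eq:good}, and consider the stationary system.

Let $Z$ be the number of idle servers in $A$. Balancing crossings between levels gives $\lambda\PP(Z=m+1)\le(\lambda-\delta)\PP(Z=m)$, so $\EE[Z+1]\le\lambda/\delta$. For $k\in A$, let $I_k$ indicate that $k$ is idle. The drift of $I_kZ$ is at most $-\delta n$ when $I_k=1$, and at most $\mu_{\max}(Z+1)$ when $I_k=0$. The mean drift is zero, so $\PP(I_k=1)\le\mu_{\max}\lambda/(\delta^2n)$.

Let $Z'$ be the number of idle servers in $A\cup R$ and let $Q$ be the queue length. Since $Z'\ge1$ implies $Q=0$, for $0\le m\le\delta n/(2\mu_{\max})$ we have
\[
\lambda\,\PP(Z'=m+1,\,Q=0)\ge(\lambda+\delta/2)\,\PP(Z'=m,\,Q=0).
\]
Thus $\PP(Z'=0,Q=0)$ is exponentially small in $n$. For $m\ge1$ we also have $\PP(Q=m)\le(\lambda/(\lambda+\delta))^m\PP(Z'=0,Q=0)$. Hence $\PP(Z'=0)$ is exponentially small. A customer who abandons, or who is served outside $A\cup R$, must have arrived when $Z'=0$. The rate of such customers therefore tends to $0$, and so does the busy fraction of each server outside $A\cup R$.

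It follows that $\|\bar b_k-\varphi\|\to0$, uniformly over $k\notin R$ and over the allowed strategies. By Lemmas~\ref{lem:stable} and~\ref{lem:fixed}, there is an equilibrium in $\prod_k\cD_k$ for large $n$. In it, the expected abandonment rate is $o(n)$.

\emph{Part 2.} Take $\eta>0$ with $\rho_0:=z(v_0+2\eta)/\lambda<1$, and let each $\cD_k$ consist of the strategies with $\EE\tilde\mu\le v_0+\eta$. By Hoeffding's inequality, whatever the rate of one given server, the sum of all rates is at most $\rho_0n\lambda$ except with exponentially small probability.

Fix such rates and any non-idling policy. Let $(f_m)$ be a limit point of the time-averaged distribution of the number of customers in the system. Balancing crossings between levels gives
\[
n\lambda f_m\le\big(\rho_0n\lambda+\gamma\max(m+1-N,0)\big)f_{m+1}.
\]
With $\rho=(1+\rho_0)/2<1$, this yields $f_m\le\rho f_{m+1}$ whenever $m+1\le N+(\rho-\rho_0)n\lambda/\gamma$. So $\sum_{m<N}f_m$ is exponentially small. A server can be idle only when fewer than $N$ customers are present. Hence $\|\bar b_k-1\|\le e^{-c_0n}$ for large $n$, with $c_0>0$ independent of the policy. The profile of minimum rates lies in $\prod_k\cD_k$, which proves the last assertion of the theorem.

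The constant schedule $1$ is regular, with best response $\tilde\mu_{\min}$ and yield $v_0$. For continuous policies, Lemmas~\ref{lem:stable} and~\ref{lem:fixed} therefore give an equilibrium in $\prod_k\cD_k$ for large $n$. It satisfies $Nv_0(1-e^{-c_0n})\le Y\le N(v_0+\eta)$. Letting $\eta$ decrease to $0$ slowly with $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
For the upper bound, Theorem~\ref{thm:regular} allows us to take $\varphi$ regular. For each $a\in[a_{\min},a_{\max}]$, let $m(a)$ be a best response and $V(a)$ the optimal utility. The function $V$ is convex and Lipschitz, with subgradient $-c(m(a))$ at $a$. So $m$ is non-increasing and $V(a)=V(a_{\max})+\int_a^{a_{\max}}c(m(s))\,ds$. Since $\mu_{\min}$ is available, $V(a_{\max})\ge0$. Thus
\[
u\big(1-\varphi(m(a))\big)=V(a_{\max})+\omega_m(a)\ge\omega_m(a),
\]
which bounds the yield by the stated supremum.

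Conversely, given $m$, set $\varphi(m(a))=1-u^{-1}(\omega_m(a))$, and set $\varphi=1$ off the range of $m$. The function $\omega_m$ is non-increasing, and it is constant wherever $m$ is constant. So $\varphi$ is well defined and Borel. Type $a$ obtains a nonnegative utility from $m(a)$, and a nonpositive utility off the range of $m$. By choosing $m(a')$ instead of $m(a)$, she loses $\int_a^{a'}\big(c(m(s))-c(m(a'))\big)ds\ge0$. Hence $m(a)$ is a best response, and the yield is as stated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
The choice $m\equiv1.5$ gives $\omega_m\equiv0.3$ and the yield $1.5(1-0.09)=1.365$. For general $m$, the function $d(a)=2-c(m(a))$ is nonnegative and non-decreasing. We have
\[
m=\sqrt{2.25-d}\le1.5-d/3,\qquad0.3-\omega_m(a)=a\,d(a)+\int_a^{0.15}d(s)\,ds\ge0 .
\]
Since $1-\omega^2\le0.91+0.6(0.3-\omega)$, it follows that
\[
m(1-\omega_m^2)\le1.365-0.3\,d+0.9\,(0.3-\omega_m).
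\]
Bounding $d$ on each grid interval by its value at the right endpoint gives
\[
\EE[0.3-\omega_m(a)]\le\EE[(2a-0.05)\,d(a)]\le0.25\,\EE\,d(a).
\]
Hence no yield exceeds $1.365$.

Under \eqref{eq:hrandom}, $I'(\mu)=qI(1-I)/\mu$. At a best response $\mu>0.5$, the derivative of the utility is nonnegative, which gives $\mu^2\le\sqrt I(1-I)/(4a)$. The function $\sqrt I(1-I)^3$ is largest at $I=1/7$, where it is less than $0.2381$. Therefore $\mu(1-I)\le0.244\,a^{-1/2}$. This bound exceeds $0.5$, so it also holds when $\mu=0.5$. Finally, $\EE[a^{-1/2}]<3.275$, and the yield is less than $0.8$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Gop} R. Gopalakrishnan, On the design of service systems when servers are strategic, working paper.
\end{thebibliography}

\end{document}
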